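\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\def\C{\mathbb C}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\CC{\mathcal C}\def\EE{\mathcal E}\def\FF{\mathcal F}\def\GG{\mathcal G}
\def\HH{\mathcal H}\def\LL{\mathcal L}\def\MM{\mathcal M}\def\OO{\mathcal O}
\def\QQ{\mathcal Q}\def\TT{\mathcal T}\def\UU{\mathcal U}\def\WW{\mathcal W}
\def\XX{\mathcal X}\def\YY{\mathcal Y}
\def\vv{\mathbf v}\def\ww{\mathbf w}\def\mm{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kur}{Def}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Spec}{Spec}
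\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\def\lHom{\mathcal{H}om}
\def\RlHom{\mathbf R\mathcal{H}om}

\begin{document}

\title[Non-projective minimal models of moduli of sheaves on K3s]{Non-projective minimal models of moduli of sheaves on K3s: simple complexes and K\"ahler deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a smooth moduli space of Bridgeland-stable objects on a K3 surface $X$. Bayer and Macr\`i proved that each smooth projective $K$-trivial birational model of $M$ is again a moduli space of objects on $X$. We remove the assumption of projectivity.
\begin{enumerate}
\item Every smooth complete $K$-trivial variety birational to $M$ is a moduli space of simple complexes on $X$. The same holds for Moishezon manifolds that are schemes outside a subset of codimension three, or that carry a big and nef line bundle.
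\item An arbitrary $K$-trivial compact complex manifold bimeromorphic to $M$ is such a moduli space if and only if its general small deformation is K\"ahler.
\end{enumerate}
The proof extends the universal family of $M$ across a subset of codimension three in a non-algebraic deformation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

A stability condition polarizes its moduli space, so wall-crossing only reaches projective birational models. In this paper we construct universal families on the non-projective ones, where there is no stability condition to select the objects.

\section{Introduction}

\subsection*{Overview}
Let $(X,\alpha)$ be a twisted projective K3 surface, let $\vv$ be a primitive algebraic Mukai vector with $\vv^2=2n-2>0$, and let $\sigma\in\mathrm{Stab}^\dag(X,\alpha)$ be generic with respect to $\vv$. We write $M=M_\sigma(\vv)$ for the moduli space of $\sigma$-stable objects. It is a projective hyperk\"ahler manifold of dimension $2n$.

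The main theorem of Bayer and Macr\`i \cite[Theorem 1.2]{BM} identifies every smooth projective $K$-trivial birational model of $M$ with a moduli space $M_\tau(\vv)$. However, $M$ can have many more smooth $K$-trivial models. Flopping only some components of the exceptional locus of an extremal contraction gives a complete variety which is not projective; see \cite[Section 4.4]{Yos} and Example \ref{ex:partial}. Such a variety corresponds to no chamber of the movable cone. We show that it is nevertheless a moduli space of objects of $\mathrm D^b(X,\alpha)$.

\begin{Def}\label{def:modular}
A \emph{model} of $M$ is a compact connected complex manifold $Y$ with $K_Y\cong\OO_Y$, together with a bimeromorphic map $f\colon Y\dashrightarrow M$. It is \emph{modular} if there are a Brauer class $\gamma$ on $Y$ and an $\alpha\boxtimes\gamma$-twisted perfect complex $\EE$ on $X\times Y$ such that:
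\begin{itemize}
\item[(M1)] each $\EE_y$ has class $\vv$, and satisfies $\Hom(\EE_y,\EE_y)=\C$ and $\Ext^{<0}(\EE_y,\EE_y)=0$;
\item[(M2)] each Kodaira--Spencer map $T_yY\to\Ext^1(\EE_y,\EE_y)$ is bijective;
\item[(M3)] the objects $\EE_y$ are pairwise non-isomorphic;
\item[(M4)] whenever $f$ is holomorphic at $y$, the object $\EE_y$ is the $\sigma$-stable object $f(y)$.
\end{itemize}
\end{Def}

In other words, $Y$ is a compact open subspace of the non-separated space of simple complexes of \cite{Ina,Lie}, and the identity on objects induces $f$. Every model is Moishezon, so we may also view it as a smooth proper algebraic space. By a \emph{flop} we mean a diagram $Y\to\overline Y\leftarrow Y'$ of small modifications of a normal compact complex space.

\begin{Thm}\label{thm:main}
A model $Y$ of $M$ is modular in each of the following cases.
\begin{enumerate}
\item $Y$ is an algebraic variety or, more generally, a scheme outside a closed subset of codimension at least three.
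\item $Y$ carries a big and nef line bundle.
\item $Y$ is a flop of a modular model.
\end{enumerate}
\end{Thm}

\subsection*{A criterion for modularity}
Theorem \ref{thm:main} follows from a characterization of modular models which mentions neither $X$ nor $f$.

\begin{Thm}\label{thm:criterion}
For a model $Y$ of $M$, the following are equivalent.
\begin{enumerate}
\item $Y$ is modular.
\item The fibers of the Kuranishi family of $Y$ are K\"ahler outside a proper analytic subset of its base.
\item $Y$ is the central fiber of a smooth proper family over a disc, with a line bundle that is ample on all the other fibers.
\end{enumerate}
\end{Thm}

We have not been able to decide whether every model satisfies these conditions. Any smooth algebraic space is a scheme outside a subset of codimension two. So by Theorem \ref{thm:main}, a counterexample would have a non-schematic point of codimension exactly two, and it could not be reached from any variety by flops.

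\subsection*{The method}
The obstacle to extending the universal family from $M$ to $Y$ is that the indeterminacy locus $Z$ of $f$ may have codimension two. We deform $X$, $M$ and $Y$ over a disc, in a direction in which $M$ loses all its curves. The deformations of $M$ and $Y$ then agree away from $Z$, which has codimension at least three in the total space. We extend the universal bundle across $Z$ by truncating in a tilted t-structure. This bounds the amplitude of the complex $\mathbf R\Hom(\EE_y,\EE_{y'})$. On the other hand, in codimension three the shape of its first cohomology sheaf near the diagonal is forced by the symplectic form. A depth argument combines the two facts and shows that each $\EE_y$ is simple.

\subsection*{Relation to previous work}
The results of \cite{BM} have analogues for abelian surfaces \cite{YosAb}, for moduli spaces of O'Grady type \cite{MZ}, and for Enriques surfaces \cite{NY}. All of these concern projective models. In the local setting, non-projective crepant resolutions of quiver varieties are constructed in \cite{KS}. Non-K\"ahler symplectic manifolds bimeromorphic to K\"ahler ones are studied in \cite{Che}. Liu and Shen \cite{LS} show that strongly Gauduchon limits of hyperk\"ahler manifolds are of this kind.

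Several of our tools are borrowed. The comparison of deformations by lifting sections of line bundles is due to Huybrechts \cite{Huy97,Huy99}, who treated projective models. The reduction to vector bundles follows \cite{MYY} and \cite[Section 8]{BM}. Section \ref{sec:extension} is modeled on the families of t-structures of Abramovich and Polishchuk \cite{AP}. The local form of the Ext complex along the diagonal of $M\times M$ is Markman's \cite[Section 4]{Mar}. The depth argument is a variant of the acyclicity lemma of \cite{PS}, used in the spirit of \cite{BKR}.

\subsection*{Notation and Convention}
We work with complex analytic spaces, and we shrink bases of deformations around $0$ when necessary. \emph{Very general} means outside a countable union of nowhere dense analytic subsets. Fibers of complexes are derived. We write $\omega$ for symplectic forms and $q$ for the Beauville--Bogomolov form.

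\section{Review: moduli spaces and their models}\label{sec:review}

We use two classical extension theorems. Let $Z$ be a closed analytic subset of codimension at least $c$ in a Cohen--Macaulay space. Then restriction to the complement of $Z$ is bijective on $H^i$ of a vector bundle for $i\le c-2$, and injective for $i=c-1$ \cite{Sch}. If the space is smooth and $c\ge3$, the direct image of a vector bundle on the complement is coherent \cite{Siu}.

\subsection*{Moduli of vector bundles}
We need the following parts of \cite[Theorems 1.2 and 3.6]{BM}.

\begin{Thm}[Bayer--Macr\`i]\label{thm:BM}
The manifold $M$ is of $K3^{[n]}$-type, and the Mukai morphism $\theta\colon\vv^\perp\to\NS(M)$ is an isometry. Every ample class on $M$ is the class $\ell(\sigma_0)$ attached to some $\sigma_0$ in the chamber of $\sigma$. Every big and movable class becomes nef on a projective model, and every projective model has the form $M_\tau(\vv)$.
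\end{Thm}

In particular $M$ has Picard rank at least two. Given a twisted vector bundle $E$ on $X\times M$, we define $\mu\colon H^2(X,\C)\to H^2(M,\C)$ by $\mu(x)=p_{M*}(c_2(\mathcal End\,E)\cdot x)$.

\begin{Prop}\label{prop:bundles}
After replacing $(X,\alpha)$ by a Fourier--Mukai partner, there is an ample class $H$ on $X$ such that $M$ parameterizes $H$-slope-stable twisted vector bundles, and one of $\pm\mu(H)$ is ample.
\end{Prop}

\begin{proof}
If $\theta(\mathbf a)$ is ample, then $\mathbf a^\perp$ contains a real isotropic class $\ww$, and necessarily $(\ww,\vv)\neq0$. Rational classes are dense in the isotropic cone of the algebraic Mukai lattice. So we may perturb $\mathbf a$ and $\ww$ to make both rational. By Theorem \ref{thm:BM}, the chamber of $\sigma$ then meets a potential wall for the hyperbolic lattice spanned by $\vv$ and $\ww$. Choose $\sigma_0$ in this intersection, generic on the wall and with rational central charge.

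By \cite[Lemma 8.1]{BM} and the discussion following it, a Fourier--Mukai transform takes $\sigma_0$ to a geometric stability condition for which points and the objects of $M$ are stable of phase one. Let $H$ be an integral multiple of its ample class. Apart from points, the stable objects of phase one are shifts of $H$-slope-stable vector bundles (see \cite[Lemma 10.1]{Bri}). Finally, $\ell(\sigma_0)$ is a multiple of a class $\theta(0,H,*)$, and this is a multiple of $\mu(H)$ by Grothendieck--Riemann--Roch.
\end{proof}

Definition \ref{def:modular} is invariant under Fourier--Mukai transforms, so we assume the conclusion of Proposition \ref{prop:bundles} from now on. Let $r$ be the rank of the bundles.

\begin{Prop}\label{prop:family}
There are deformations $\XX$ of $X$ and $\MM$ of $M$ over a disc $B$, and a twisted vector bundle $E$ on $\XX\times_B\MM$ extending the universal bundle, such that:
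\begin{enumerate}
\item for every $t$, the family $E$ over $M_t$ satisfies {\rm(M1)} and {\rm(M2)}, and $\Hom(E_m,E_{m'})=0$ for distinct $m,m'\in M_t$;
\item for very general $t$, the manifold $M_t$ contains no compact curve.
\end{enumerate}
\end{Prop}

\begin{proof}
Choose $\XX$ with period $\eta_t=\eta_0+tH+O(t^2)$. The projective bundles $\P(E_m)$ have no automorphisms, and $H^2(\mathcal End_0E_m)=0$. Their relative Kuranishi spaces are therefore universal and smooth over $B$. They glue along the compact manifold $M$ to a smooth proper family $\MM$ with a universal projective bundle. This bundle is the projectivization of a twisted vector bundle $E$, whose twist lies in $H^2(X,\mu_r)\oplus H^2(M,\mu_r)$.

Conditions (M1) and (M2) are open. Near the diagonal, (M2) implies that the locus $\Hom(E_m,E_{m'})\ne0$ is the diagonal. Elsewhere, the vanishing follows from stability at $t=0$ and semicontinuity.

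The $M_t$ are K\"ahler, so the countably many components of the relative space of curves are proper over $B$. If (b) fails, one of them surjects onto $B$, and some class $\beta$ is effective on every $M_t$. Since $\mu(\eta_t)$ has type $(2,0)$ on $M_t$, we have $\mu(\eta_t)\cdot\beta=0$ for all $t$. Differentiating gives $\mu(H)\cdot\beta=0$, contradicting Proposition \ref{prop:bundles}.
\end{proof}

\subsection*{Models}
Let $(Y,f)$ be a model. Throughout, $U\subset Y$ is the open set where $f$ is holomorphic, and $Z=Y\setminus U$. Since both canonical bundles are trivial, $f$ embeds $U$ as an open subset of $M$, and both complements have codimension at least two. Hence $Y$ is simply connected and symplectic, with $h^{2,0}=1$, and $H^2(Y,\Z)=H^2(U,\Z)=H^2(M,\Z)$. As $Y$ satisfies the $\partial\bar\partial$-lemma, its Kuranishi space $\Kur(Y)$ is smooth of dimension $b_2-2$, and the period map embeds it into $\P H^2(Y,\C)$ \cite{ACRT}.

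The next lemma is a version of \cite[Lemma 2.6]{Huy99}; see also \cite{Che}.

\begin{Lem}\label{lem:RR}
Suppose that $Y$ has arbitrarily small K\"ahler deformations. If $A$ is ample on $M$, then $q(f^*A)>0$ and $\chi(Y,f^*A)=\chi(M,A)$.
\end{Lem}

\begin{proof}
Let $p\colon W\to Y$ and $p'\colon W\to M$ be a common resolution which is an isomorphism over $U$. We claim that $\omega^{n-1}$ vanishes on each exceptional divisor. Otherwise $Z$ has a component $T$ of codimension two on which $\omega$ is generically non-degenerate. On any divisor of $W$ dominating $T$, the kernel of $\omega$ is then tangent to the fibers of $p$. The divisor is also contracted by $p'$, whose fibers are tangent to this kernel. So $p'$ contracts the connected curve $p^{-1}(y)$ for general $y\in T$. Then $f$ is holomorphic at $y$, which is absurd.

By the claim, $\int x^2(\omega\bar\omega)^{n-1}$ has the same value on $Y$ and on $M$ for every $x\in H^2$. So does $\int(\omega\bar\omega)^n$. The Fujiki relations are topological, so they hold on $Y$. If we scale the forms $q$ to agree on $\omega+\bar\omega$, they therefore agree on $H^{1,1}$.

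The Fujiki relations also give polynomials $P_Y,P_M$ with $\int\mathrm{td}\cdot e^x=P(q(x))$; see \cite[1.11]{Huy99}. By Grothendieck--Riemann--Roch, $p_*\mathrm{td}(W)=\mathrm{td}(Y)$ and $p'_*\mathrm{td}(W)=\mathrm{td}(M)$. Evaluating on multiples of $\omega+\bar\omega$ gives $P_Y=P_M$.
\end{proof}

\section{Deforming the birational map}\label{sec:deform}

We say that $Y$ has \emph{property} (K) if it satisfies condition (b) of Theorem \ref{thm:criterion}. In this section we show that $f$ then extends over the whole Kuranishi space. We first pass from one direction of deformation to all of them.

\begin{Prop}\label{prop:spread}
Let $Y$ be a model and $M'$ a projective hyperk\"ahler manifold. Let $g\colon\YY_\Delta\dashrightarrow\MM'_\Delta$ be a bimeromorphic map between deformations of $Y$ and $M'$ over a disc $\Delta$, which is an isomorphism over $\Delta\setminus0$. Then there are an identification $\Kur(Y)=\Kur(M')=:D$ and a bimeromorphic map $G\colon\YY\dashrightarrow\MM'$ of Kuranishi families over $D$ such that:
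\begin{enumerate}
\item the points $t$ over which $G$ is not an isomorphism form a proper analytic subset of $D$, and $M'_t$ contains a rational curve for each of them;
\item if $g$ is a local isomorphism at $y\in Y$, then so is $G$, and they agree on $Y$ near $y$.
\end{enumerate}
In particular, $Y$ has property {\rm(K)}.
\end{Prop}

\begin{proof}
The isomorphisms $g_t$ identify the groups $H^2$ and the period quadrics, and hence the Kuranishi spaces. Normalize the symplectic forms on $Y_t$ and $M'_t$ to have the same class. The fibers $\Gamma_t$ of the graph of $g$ form an arc in the relative Barlet space $\CC$ of $2n$-cycles of $\YY\times_D\MM'$. Cycles near $\Gamma_0$ have degree one over both factors and act as the identity on $H^2$. Those whose supports are finite over both factors are the graphs of isomorphisms; they form a Zariski open subset $\CC^\circ$.

Let $\CC_1$ be an irreducible component of the germ $(\CC,\Gamma_0)$ containing the arc. Any cycle $c\in\CC_1$, say over $t\in D$, has two properties.
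\begin{itemize}
\item[(i)] It contains the graph of a bimeromorphic map $h\colon Y_t\dashrightarrow M'_t$. Indeed, $\omega_{Y_t}-\omega_{M'_t}$ vanishes on $c$ by continuity, so the component dominating $Y_t$ also dominates $M'_t$.
\item[(ii)] The fibers of $|c|\to Y_t$ are rationally chain connected. To see this, take a disc in $\CC_1$ through $c$ whose other points lie in $\CC^\circ$. The cycles over it sweep out a modification of a manifold, which is dominated by a sequence of blow-ups with smooth centers.
\end{itemize}

By (i), $M'$ is birational to $M$, and so of $K3^{[n]}$-type \cite{Huy99}. Automorphisms of such manifolds act faithfully on $H^2$ \cite{Bea,HT}, so $\CC^\circ\to D$ is injective. It is open by the local Torelli theorem. Hence $\dim\CC_1=\dim D$.

We claim that $\CC_1$ has only countably many points $c$ over $0$. There are countably many birational maps $h\colon Y\dashrightarrow M'$, so we may fix the one in (i). Resolve it by $p\colon W\to Y$ and $p'\colon W\to M'$, with $W$ projective. The set
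\[
\{(w,m)\in W\times M' : [p'(w)]=[m]\text{ in }\mathrm{CH}_0(M')\}
\]
is a countable union of subvarieties, and $p^*\omega_Y-\omega_{M'}$ vanishes on each of them by Mumford's theorem \cite{Mum}. Their images in $Y\times M'$ are isotropic, so they have dimension at most $2n$. By (ii) they cover $|c|$. Thus every component of $c$ is one of these images, which proves the claim.

It follows that $\CC_1\to D$ is finite and generically injective. As $D$ is smooth, it is an isomorphism. The cycles $c_t$, $t\in D$, sweep out the graph of a bimeromorphic map $G$. If $M'_t$ has no rational curves, then by (ii) $c_t$ is the graph of a bimeromorphic morphism between $K$-trivial manifolds, hence of an isomorphism. This proves (a). In (b), the graph of $G$ has a single point over $y$. So $G$ is holomorphic at $y$ by Zariski's main theorem, and it is a local isomorphism because its restriction to $Y$ is one.
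\end{proof}

We say that $f$ \emph{deforms} if there is a map $G\colon\YY\dashrightarrow\MM$ of Kuranishi families as in Proposition \ref{prop:spread}(a) which restricts to $f$ and is a local isomorphism along $U$.

\begin{Lem}\label{lem:lift}
Let $A$ be very ample on $M$, with section ring generated in degree one, and let $L=f^*A$. Let $(\YY_\Delta,\LL)$ be a deformation of $(Y,L)$ over a disc to which all sections of all powers of $L$ extend. Then the sections of $\LL$ define a bimeromorphic map $g$ onto a polarized deformation of $(M,A)$, which restricts to $f$ and is a local isomorphism along $U$. If $g_t$ is holomorphic for very general $t$, then $g$ is an isomorphism over $\Delta\setminus0$, and $f$ deforms.
\end{Lem}

\begin{proof}
The section ring of $\LL$ over $\C\{t\}$ is flat, and its special fiber is the section ring of $A$. By Nakayama's lemma it is generated in degree one. Its $\Proj$ is a deformation of $(M,A)$, and the map $g$ to it is holomorphic along $U$ and restricts to $f$. Normalize the symplectic forms so that $g_t^*\omega=\omega$. The degree of $g_t$ is the ratio of the volumes $\int(\omega\bar\omega)^n$ of $Y_t$ and $M_t$, which tends to one. So $g$ is bimeromorphic.

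If $g_t$ is holomorphic, it is an isomorphism. The locus in $\Delta$ over which $g$ is not an isomorphism is analytic, so it is contained in $\{0\}$ after shrinking. Now apply Proposition \ref{prop:spread}.
\end{proof}

\begin{Prop}\label{prop:K}
Conditions {\rm(b)} and {\rm(c)} of Theorem \ref{thm:criterion} are equivalent, and they hold if and only if $f$ deforms.
\end{Prop}

\begin{proof}
If $f$ deforms, then clearly (K) holds.

Assume (K). As $M$ has Picard rank at least two, we can choose $A$ as in Lemma \ref{lem:lift} so that the general fiber over the hypersurface $\Kur(Y,L)$ is K\"ahler. Take a disc through $0$ in this hypersurface whose very general fiber $Y_t$ is K\"ahler of Picard rank one. By Lemma \ref{lem:RR} and the projectivity criterion \cite[Theorem 3.11]{Huy99}, either $L_t$ or $L_t^{-1}$ is ample. Semicontinuity excludes the second case. Thus for $k\ge1$,
\[
h^0(Y_t,L_t^k)=\chi(Y,L^k)=\chi(M,A^k)=h^0(M,A^k)=h^0(Y,L^k),
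\]
and all sections extend. The map $g_t$ of Lemma \ref{lem:lift} is birational between projective $K$-trivial manifolds of Picard rank one, so it is an isomorphism. Hence $f$ deforms, and (c) holds.

Assume (c), and let $L$ be the restriction of the given line bundle to $Y$. A fixed power of $L_t$ is very ample over a non-empty Zariski open subset of $\Kur(Y,L)$. So we may change the disc and assume that the very general fiber has Picard rank one. The family is bimeromorphic to a projective one whose central fiber has a component birational to $Y$; this component is not uniruled. By \cite[Theorem 0.3]{KLSV}, after a finite base change it is bimeromorphic to a smooth proper family of projective hyperk\"ahler manifolds. As before, this map is an isomorphism on very general fibers, and so over the punctured disc. Proposition \ref{prop:spread} gives (K).
\end{proof}

\section{Models with K\"ahler deformations}\label{sec:K}

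In this section we verify property (K) in the three cases of Theorem \ref{thm:main}.

\subsection*{Schemes}

\begin{Lem}\label{lem:affine}
Every affine open subset $V\subset Y$ is an open subset of a projective model.
\end{Lem}

\begin{proof}
The complement of $V$ is a big divisor. Its section ring $R$ is also the section ring of a divisor on $M$, so it is finitely generated \cite{BCHM}, and $V$ is open in $\Proj R$. By Theorem \ref{thm:BM}, the movable part of a sufficiently divisible multiple of the divisor is nef on a projective model $M'$. It defines a crepant birational morphism $M'\to\Proj R$, which is an isomorphism over the smooth locus.
\end{proof}

\begin{Prop}\label{prop:scheme}
If $Y$ contains an open subscheme $Y^\circ$ whose complement has codimension at least three, then $Y$ has property {\rm(K)}.
\end{Prop}

\begin{proof}
{\bf Step 1.} We show that for $A$ ample on $M$, all sections of powers of $L=f^*A$ extend over $\Kur(Y,L)$.

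We may assume $U\subset Y^\circ$. By Lemma \ref{lem:affine}, $Y^\circ$ is covered by open subsets $V_i$ of projective models $M_i$, with $V_0=U$ and $M_0=M$. Apply Proposition \ref{prop:K} to the maps $M_i\dashrightarrow M_j$. We get maps $G_{ij}$ between Kuranishi families over $D=\Kur(M)$, which are local isomorphisms along $V_i\cap V_j$. They satisfy the cocycle condition, because an isomorphism between general fibers is determined by its action on $H^2$. So they glue to a formal deformation of $Y^\circ$ over $D$.

We have $H^i(Y,T_Y)=H^i(Y^\circ,T_Y)$ for $i\le1$, and $\Kur(Y)$ is smooth. Hence $Y$ and $Y^\circ$ have the same formal deformations. The resulting formal map $D\to\Kur(Y)$ preserves periods, so it comes from an isomorphism of germs.

Over $\Kur(M,A)$, each $G_{ij}$ is an isomorphism in codimension one. It therefore identifies the line bundles extending $A$, and their sections. All sections of $A^k$ extend on the deformation of $M$, by Kodaira vanishing. So all sections of $L^k$ extend to all orders on the deformation of $Y^\circ$. Here the extension of $L$ is unique, because $H^1(Y^\circ,\OO)=0$. By Hartogs' theorem they extend to all orders on the deformation of $Y$. We conclude by the theorem on formal functions.

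\medskip\noindent
{\bf Step 2.} We choose $A$ so that Lemma \ref{lem:lift} applies.

Fix non-proportional very ample classes $A_1,A_2$, and put $A=kA_1+A_2$ with $k\gg0$. Its section ring is generated in degree one. Let $\nu$ be a positive upper bound for the multiplicity of the base ideal of $|L|$ at the points of $Y$. Multiplying sections shows that we can take $\nu=O(k)$.

Choose a disc in $\Kur(Y,L)$ whose very general fiber has Picard rank one, and let $g$ be as in Lemma \ref{lem:lift}. By semicontinuity, for small $t$ the base ideal of $g_t$ has multiplicity at most $\nu$ everywhere. Suppose that $t$ is very general and that $g_t$ is not holomorphic at some point $y$.

Let $V$ be an affine \'etale neighborhood of $y$ in the Moishezon manifold $Y_t$, and let $\Gamma\subset V\times M_t$ be the graph. Let $W$ be a relative minimal model over $\Gamma$ of a resolution of $\Gamma$ \cite{BCHM}. Over $V$, we have $K_W\equiv\sum k_iD_i$ and $A\equiv-\sum a_iD_i$, where the $D_i$ are the exceptional divisors and $k_i>0$. There is at least one such divisor. A pair on a smooth variety with multiplicity at most one is canonical, so $a_i\le\nu k_i$. Thus $K_W+\frac1{2\nu}A$ is numerically equivalent over $V$ to a non-zero effective exceptional divisor, and it is not nef over $V$.

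The cone theorem \cite[Theorem 3.25]{KM} gives a curve $C$, contracted over $V$, with
\[
0<-K_W\cdot C\le4n\qquad\text{and}\qquad A\cdot C<8n\nu=O(k).
\]
Since $K_W$ is nef over $\Gamma$, the curve $C$ is not contracted in $M_t$. As $M_t$ has Picard rank one, there is $\kappa>0$ with $x\cdot C=\kappa\,q(A,x)$ for all $x\in H^2(M,\Z)$. Fix such an $x$, independently of $k$, with $q(A_1,x)=0$ and $q(A_2,x)=N>0$. Then $\kappa N\in\Z$, and so
\[
A\cdot C\ge q(A)/N\ge k^2q(A_1)/N.
\]
This is a contradiction for large $k$. Hence $g_t$ is holomorphic, and $f$ deforms.
\end{proof}

\subsection*{Flops}

\begin{Prop}\label{prop:flop}
Let $Y\to\overline Y\leftarrow Y'$ be modifications of a normal space, where $Y$ and $Y'$ are models. Suppose that they are isomorphic outside a closed analytic subset $\Sigma\subset\overline Y$ of codimension at least three, whose preimages contain no divisor. If $Y'$ has property {\rm(K)}, then so does $Y$.
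\end{Prop}

\begin{proof}
Let $V$ be the common preimage of $\overline Y\setminus\Sigma$. Both modifications are crepant, so $\overline Y$ has rational singularities and is Cohen--Macaulay. Hence $H^1(V,\OO)=0$, and $H^2(Y,\OO)\to H^2(V,\OO)$ is injective.

The first-order deformations of the pair $(V,\omega)$ are given by
\[
H^1(V,\Omega^1_{\mathrm{cl}})=\ker\bigl(H^2(V,\C)\to H^2(V,\OO)\bigr),
\]
so they agree with those of $(Y,\omega)$. The latter pair is unobstructed, and there are no infinitesimal automorphisms. Therefore $(Y,\omega)$ and $(V,\omega)$ have the same formal deformations, and likewise for $Y'$. This identification preserves periods, so it comes from an isomorphism $\Kur(Y)\cong\Kur(Y')$.

Deformations of $Y$ and of $Y'$ blow down to deformations of $\overline Y$ \cite[11.4]{KM92}. Over an Artinian base the blow-down is determined by the deformation of $V$, since $\overline Y$ is normal. Moreover $\Kur(\overline Y)$ is universal, as $\mathrm{Aut}(\overline Y)$ is countable. So the two maps to $\Kur(\overline Y)$ agree formally, and hence they agree. We obtain modifications $Y_t\to\overline Y_t\leftarrow Y'_t$ for all $t$.

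For very general $t$, the manifold $Y'_t$ is hyperk\"ahler of Picard rank zero, so it has no curves and $Y'_t\cong\overline Y_t$. Then $Y_t\to\overline Y_t$ is a modification between $K$-trivial manifolds, hence an isomorphism. The locus where one of the two maps is not an isomorphism is analytic, and the claim follows.
\end{proof}

\begin{Cor}\label{cor:flop}
Property {\rm(K)} is invariant under flops. It holds for every model with a big and nef line bundle.
\end{Cor}

\begin{proof}
For a flop, let $\Sigma$ be the union of the images of the exceptional loci.

Let $N$ be big and nef on $Y$. Its section ring is finitely generated, as in Lemma \ref{lem:affine}, so $N$ is semiample \cite[Theorem 2.3.15]{Laz}. Let $Y\to\overline Y$ be the associated contraction. By Theorem \ref{thm:BM} there is also a crepant morphism $M'\to\overline Y$ from a projective model. Over a point of codimension two, both are the minimal resolution of a surface singularity. So they agree outside a subset $\Sigma$ of codimension at least three. By the theorem of Namikawa and Wierzba \cite[Theorem 3.8]{BM}, no divisor of $M'$, and hence no divisor of $Y$, maps into $\Sigma$.
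\end{proof}

\section{Extending the universal bundle}\label{sec:extension}

In this section and the next, we assume that $Y$ has property (K). Let $\XX$, $\MM$ and $E$ be the families over the disc $B$ from Proposition \ref{prop:family}. By Proposition \ref{prop:K}, $f$ deforms. Let $\YY\to B$ be the pull-back of the Kuranishi family of $Y$ under $B\to\Kur(M)=\Kur(Y)$. Since a very general $M_t$ has no curves, $\YY\dashrightarrow\MM$ is an isomorphism over $B\setminus0$. It therefore restricts to an open embedding
\[
\UU:=\YY\setminus Z\hookrightarrow\MM .
\]
Here $Z$ lies in the central fiber, and has codimension at least three in $\YY$.

We regard $E$ as a twisted bundle on $\XX\times_B\UU$. Its twist extends to $\XX\times_B\YY$, because $H^2(\UU,\mu_r)=H^2(\YY,\mu_r)$. The twist along $\YY$ is locally trivial, and we omit it from the notation.

\subsection*{A torsion pair}
Fix a bundle $E_0$ in $M$. For an $\alpha$-twisted sheaf $G$ on $X$, put $\deg G=c_1(G\otimes E_0^\vee)\cdot H$. Let $\TT^+$ be the class of sheaves whose non-zero torsion-free quotients have positive degree. Let $\TT^-$ be the class of torsion-free sheaves whose subsheaves have degree at most zero. These form a torsion pair, and $\TT^-$ contains the bundles $E_m$ for $m\in M$. We will use that
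\begin{equation}\label{eq:finite}
\text{for $G\in\TT^-$, we have $\Hom(E_m,G)=0$ for all but finitely many $m\in M$.}
\end{equation}
Indeed, $G$ has a filtration with slope-stable factors of degree at most zero, and a non-zero map from $E_m$ to a factor identifies $E_m$ with the double dual of that factor.

\begin{Lem}\label{lem:countable}
There is a countable set of sheaves $P\in\TT^+$ such that every sheaf outside $\TT^-$ receives a non-zero map from one of them.
\end{Lem}

\begin{proof}
A sheaf outside $\TT^-$ has a non-zero subsheaf which has dimension zero or positive degree. In the first case we can use $E_0(H)$. Sheaves of positive degree lie in countably many flat families over varieties. By Noetherian induction, it suffices to treat the general member of one such family.

Extend the family to a sheaf $\GG$ on $X\times T$, with $T$ integral and projective, and with no torsion over $T$. For $k\gg0$, the degree of $p_{X*}(\GG\otimes\OO_T(k))$ is a polynomial in $k$. Its leading coefficient is a positive multiple of the degree of the general member. So for large $k$ this sheaf has a non-zero subsheaf $P\in\TT^+$. The adjoint map $P\boxtimes\OO_T(-k)\to\GG$ is non-zero, hence non-zero on the general fiber.
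\end{proof}

Let $\GG$ be a coherent twisted sheaf on $\XX\times_B\YY$ with set-theoretic support in $X\times Y$, and let $p$ be the projection to $\YY$. Consider the sum of the images of the evaluation maps
\[
P\boxtimes p_*\lHom(P\boxtimes\OO_Y,\GG)\to\GG,\qquad P\in\TT^+ .
\]
Pass to the quotient by this sum, and repeat. Increasing chains of coherent subsheaves of $\GG$ are stationary, since its support is compact. So each sum is finite, and the process stops. We obtain a coherent subsheaf $\GG^+\subset\GG$ such that
\begin{align}
&\GG^+\otimes k(y)\in\TT^+ &&\text{for all }y\in Y,\label{eq:plus}\\
&p_*\lHom(P\boxtimes\OO_Y,\GG/\GG^+)=0&&\text{for all }P\in\TT^+.\label{eq:minus}
\end{align}
In \eqref{eq:plus} the fiber is underived; the claim holds because $\TT^+$ is closed under quotients and extensions.

\subsection*{The extension}
Let $j$ be the inclusion of $\XX\times_B\UU$ into $\XX\times_B\YY$. The sheaf $j_*E^\vee$ is coherent. Put $\EE^0=\RlHom(j_*E^\vee,\OO)$. This complex extends $E$, and its higher cohomology sheaves are supported on $X\times Z$. Its fibers lie in degrees $\ge0$, being dual to complexes in degrees $\le0$. We define $\EE$ by the exact triangle
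\[
\EE\to\tau_{\le1}\EE^0\to\bigl(\HH^1(\EE^0)/\HH^1(\EE^0)^+\bigr)[-1].
\]
It is a perfect complex extending $E$.

\begin{Prop}\label{prop:amplitude}
\begin{enumerate}
\item For every $y\in Y$, we have $\HH^i(\EE_y)=0$ for $i>1$, and $\HH^1(\EE_y)\in\TT^+$.
\item Let $T\subset Z$ be an irreducible subvariety of codimension $d$ in $Y$. For very general $y\in T$, we have $\HH^i(\EE_y)=0$ for $i<1-d$, and $\HH^{1-d}(\EE_y)\in\TT^-$.
\end{enumerate}
\end{Prop}

\begin{proof}
Claim (a) follows from \eqref{eq:plus}.

For (b), let $\QQ$ be the cone of $\EE\to\EE^0$. It lies in degrees $\ge1$, and $\HH^1(\QQ)$ satisfies \eqref{eq:minus}. Near a smooth point of $T$, the sheaf $\OO_T$ has a Koszul resolution of length $d+1$ on $\YY$. So the derived restriction of $\QQ$ to $X\times T$ lies in degrees $\ge-d$. Its cohomology in degree $-d$ is the subsheaf $\mathcal S\subset\HH^1(\QQ)$ annihilated by the ideal of $T$. By generic flatness, for general $y$ the complex $\QQ_y$ lies in degrees $\ge-d$, with $\HH^{-d}(\QQ_y)=\mathcal S_y$.

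For each $P\in\TT^+$, equation \eqref{eq:minus} and generic base change give $\Hom(P,\mathcal S_y)=0$ for general $y$. By Lemma \ref{lem:countable}, $\mathcal S_y\in\TT^-$ for very general $y$. Finally, $\HH^i(\EE_y)=\HH^{i-1}(\QQ_y)$ for $i<0$, and $1-d<0$.
\end{proof}

\section{The Ext complex along the diagonal}\label{sec:diagonal}

The goal of this section is the following result.

\begin{Prop}\label{prop:simple}
For every $y\in Y$, the object $\EE_y$ satisfies {\rm(M1)}.
\end{Prop}

Let $\WW=\YY\times_B\YY$, and from now on let $\Delta\subset\WW$ denote the diagonal. Let $\FF$ be the perfect complex on $\WW$ obtained by pushing forward $\RlHom(\mathrm{pr}_1^*\EE,\mathrm{pr}_2^*\EE)$. Its fiber at $(y_1,y_2)$ is $\mathbf R\Hom(\EE_{y_1},\EE_{y_2})$. The trace gives an exact triangle
\[
\FF'\to\FF\to\OO_\Delta[-2].
\]
Let $F$ be the reflexive hull of $\HH^1(\FF')=\HH^1(\FF)$. We will first describe $F$ near $\Delta$, and then show that $\FF'\cong F[-1]$ there.

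\subsection*{The sheaf $F$}
Let $z=(z_1,\dots,z_{2n})$ be coordinates on a symplectic vector space. Consider the complex
\begin{equation}\label{eq:monad}
\C[z]\xrightarrow{\ z\ }\C[z]^{2n}\xrightarrow{\ \omega(z,-)\ }\C[z]
\end{equation}
in degrees $0,1,2$. Its cohomology is zero in degree $0$, a graded module $F_0$ in degree $1$, and $\C$ in degree $2$. The module $F_0$ is locally free away from the origin. The Koszul resolution shows that it has projective dimension at most $2n-2$.

\begin{Lem}\label{lem:filtered}
Let $R$ be a Noetherian $\C$-algebra and $N$ a finite $R[[z]]$-module. Suppose that $N$ has a separated descending filtration, compatible with the $z$-adic filtration of $R[[z]]$, such that $\gr N\cong F_0\otimes R$. Then $N$ has projective dimension at most $2n-2$, and it is locally free away from $z=0$.
\end{Lem}

\begin{proof}
By completeness, a graded free resolution of $F_0\otimes R$ lifts to a filtered free resolution of $N$ of the same length. It follows that $\gr\Ext^i(N,R[[z]])$ is a subquotient of $\Ext^i(F_0,\C[z])\otimes R$. For $i>0$ the latter lives in finitely many degrees. So $\Ext^i(N,R[[z]])$ is annihilated by a power of $(z)$.
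\end{proof}

\begin{Prop}\label{prop:F}
On $\UU\times_B\UU$ we have $\FF'\cong F[-1]$. In a neighborhood of $\Delta$ in $\WW$, the sheaf $F$ has projective dimension at most $2n-2$, and is locally free away from $\Delta$.
\end{Prop}

\begin{proof}
Fix $y\in\YY$, and put $R=\OO_{\YY,y}$. The completion of $\OO_{\WW,(y,y)}$ along $\Delta$ is $R[[z]]$, where the $z_i$ are differences of relative coordinates. Let $\mathsf U\subset\Spec R$ be the complement of $Z$. Since $Z$ has codimension at least three,
\begin{equation}\label{eq:hartogs}
H^0(\mathsf U,\OO)=R\qquad\text{and}\qquad H^1(\mathsf U,\OO)=0.
\end{equation}

Over $\mathsf U$, the identity, the Kodaira--Spencer map and the trace identify the cohomology sheaves of $\FF|_\Delta$ with $\OO$, $T_{\YY/B}$ and $\OO$. The trace of the Yoneda product is an alternating form on $T_{\YY/B}$. It is non-degenerate outside $Z$, hence everywhere. After an $R$-linear change of the $z_i$, it is the standard form.

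Filter the complex $\FF\otimes\OO_{\mathsf U}[[z]]$ by powers of $(z)$. The first differential of the associated spectral sequence is the product with the Kodaira--Spencer class; compare \cite[Section 4]{Mar}. So, up to signs, the first page is \eqref{eq:monad} tensored with $\OO_{\mathsf U}$. On the second page, cohomological degree $0$ vanishes, and cohomological degree $2$ occurs only in filtration degree $0$. Hence the spectral sequence degenerates there. We conclude that $\HH^1(\FF)\otimes\OO_{\mathsf U}[[z]]$ has a complete filtration with associated graded sheaf $F_0\otimes\OO_{\mathsf U}$, and that $\FF'\otimes\OO_{\mathsf U}[[z]]$ has no other cohomology.

First let $y\in\UU$, so that $\mathsf U=\Spec R$. Lemma \ref{lem:filtered} applies to $\HH^1(\FF)\otimes R[[z]]$. As $\Delta$ has codimension $2n$, it shows that $\HH^1(\FF)$ is reflexive at $(y,y)$. Away from the diagonal of $\UU\times_B\UU$, the complex $\FF[1]$ is a vector bundle, by Proposition \ref{prop:family}(a) and Serre duality. This proves the first claim.

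Now let $y$ be arbitrary. The reflexive module $F_{(y,y)}$ is the kernel of a map of finite free modules. By flatness and the first part of \eqref{eq:hartogs},
\[
F\otimes R[[z]]=H^0\bigl(\mathsf U,F\otimes\OO_{\mathsf U}[[z]]\bigr)=H^0\bigl(\mathsf U,\HH^1(\FF)\otimes\OO_{\mathsf U}[[z]]\bigr).
\]
The graded pieces of the filtration are free $\OO_{\mathsf U}$-modules. By the second part of \eqref{eq:hartogs}, their sections lift to all orders. So the induced filtration on $F\otimes R[[z]]$ has associated graded module $F_0\otimes R$. The second claim follows from Lemma \ref{lem:filtered} and faithful flatness.
\end{proof}

\subsection*{Acyclicity}

\begin{Lem}\label{lem:acyclic}
Let $(R,\mm)$ be a Noetherian local ring, let $b\ge1$, and let $N$ be a finite module of depth at least $b+1$. Let $K$ be a bounded complex which is isomorphic to $N[-1]$ on the punctured spectrum. If $H^i(K)=0$ for $i>b$ and $H^i_\mm(K)=0$ for $i\le b$, then $K\cong N[-1]$.
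\end{Lem}

\begin{proof}
Let $\mathsf V$ be the punctured spectrum. The map $H^i(K)\to H^{i-1}(\mathsf V,N)$ is injective for $i\le b$. Its target vanishes for $i\le 0$ and for $2\le i\le b$, and equals $N$ for $i=1$. So $K$ is a submodule of $N$ of finite colength, placed in degree one. The quotient is $H^2_\mm(K)$, and so the conclusion holds when $b\geq 2$.
\end{proof}

\noindent
The last step of the proof requires $b\ge2$. This is to be read as a hypothesis of Lemma \ref{lem:acyclic}, and we check it in each application below.

\begin{proof}[Proof of Proposition \ref{prop:simple}]
Let $\Sigma\subset\WW$ be the closed analytic set where $\FF'$ is not a reflexive sheaf placed in degree one. By Proposition \ref{prop:F}, it is contained in $(Z\times Y)\cup(Y\times Z)$. We claim that $\Sigma\cap\Delta=\emptyset$.

Suppose that an irreducible component $\Sigma'$ of $\Sigma$ meets $\Delta$. Let $c$ be its codimension in $\WW$. Let $T_1,T_2\subset Y$ be its two projections, of codimensions $d_1,d_2$. Then
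\[
c\ge d_1+d_2+1,\qquad\text{with equality only if }\Sigma'=T_1\times T_2 .
\]
Put $e_i=d_i-1$ if $T_i\subset Z$, and $e_i=0$ otherwise. At least one $T_i$ lies in $Z$. Choose a very general point $w=(y_1,y_2)$ of $\Sigma'$, inside the neighborhood of Proposition \ref{prop:F}.

\medskip\noindent
{\bf Step 1.} We show that near $w$, the complex $\FF$ is represented by free modules in degrees $[a,b]$, with $a\le0$, $b\ge2$ and $b-a<c$.

By Proposition \ref{prop:amplitude}, $\EE_{y_i}$ lies in degrees $[-e_i,1]$, with $\HH^1\in\TT^+$ and $\HH^{-e_i}\in\TT^-$. Since $\Hom(\TT^+,\TT^-)=0$, we get $\Ext^i(\EE_{y_1},\EE_{y_2})=0$ for $i<-e_2$. By Serre duality, these groups also vanish for $i>2+e_1$. So we can take $[a,b]=[-e_2,2+e_1]$.

If both $T_i$ lie in $Z$, then $b-a=d_1+d_2<c$. If only $T_2$ does, then $b-a=d_2+1$, and this is less than $c$ unless $\Sigma'=Y\times T_2$. In that case we may choose $y_1$ general after fixing $y_2$. Then \eqref{eq:finite} gives
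\[
\Ext^{-e_2}(\EE_{y_1},\EE_{y_2})=\Hom\bigl(E_{y_1},\HH^{-e_2}(\EE_{y_2})\bigr)=0,
\]
and we can raise $a$ to $1-e_2\le0$. If only $T_1$ lies in $Z$, the dual argument applies: for $\Sigma'=T_1\times Y$ we can lower $b$ to $1+e_1\ge2$.

\medskip\noindent
{\bf Step 2.} We derive a contradiction.

Localize $\OO_{\WW,w}$ at the prime ideal of $\Sigma'$. We get a regular local ring of dimension $c$, and $\FF'\cong F[-1]$ on its punctured spectrum. By Step 1, $H^i_\mm(\FF)=0$ for $i<c+a$, and in particular for $i\le b$.

If $\Sigma'\not\subset\Delta$, then over this ring $\FF'=\FF$. Moreover $F$ is free by Proposition \ref{prop:F}, so it has depth $c\ge b+1$.

If $\Sigma'\subset\Delta$, then $d_1=d_2=:d\ge2$, and we have $b=d+1\ge3$ and $c=2n+d+1$. The complex $\OO_\Delta[-3]$ has local cohomology only in degree $d+4$. So $H^i(\FF')=0$ for $i>b$, and $H^i_\mm(\FF')=0$ for $i\le b$. By Proposition \ref{prop:F}, the depth of $F$ is at least $c-(2n-2)=b+2$.

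In both cases $b\ge2$, and Lemma \ref{lem:acyclic} gives $\FF'\cong F[-1]$ at the generic point of $\Sigma'$. This contradicts the definition of $\Sigma$, and proves the claim.

\medskip
Near $\Delta$ we now have $\HH^2(\FF)\cong\OO_\Delta$, and $\HH^i(\FF)=0$ for $i>2$. By base change, $\Ext^2(\EE_y,\EE_y)=\C$ and $\Ext^{>2}(\EE_y,\EE_y)=0$. Serre duality gives (M1).
\end{proof}

\section{Main theorems}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Conditions (b) and (c) are equivalent by Proposition \ref{prop:K}.

\medskip\noindent
(b) $\Rightarrow$ (a). Restrict the complex $\EE$ of Section \ref{sec:extension} to $X\times Y$. It satisfies (M4) by construction, and (M1) by Proposition \ref{prop:simple}. By Riemann--Roch, the spaces $\Ext^1(\EE_y,\EE_y)$ form a vector bundle of rank $2n$. The Kodaira--Spencer map to this bundle is an isomorphism outside codimension two, hence everywhere. This is (M2).

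For (M3), suppose that $\EE_y\cong\EE_{y'}$ with $y\ne y'$. Near $(y,y')\in Y\times Y$, the complex $\FF$ has the form $\OO\xrightarrow{s}\OO^{2n}\to\OO$, with $s(y,y')=0$. Up to sign, the two partial derivatives of $s$ are the Kodaira--Spencer isomorphisms. So the zero locus of $s$ is the graph of a biholomorphism $u\mapsto u'$ between disjoint neighborhoods of $y$ and $y'$. Along this graph, the given isomorphism extends to maps $\EE_u\to\EE_{u'}$, which are isomorphisms for $u$ near $y$. For general $u$, both $u$ and $u'$ lie in $U$. This contradicts the injectivity of $f|_U$.

\medskip\noindent
(a) $\Rightarrow$ (b). Let $\EE$ be as in Definition \ref{def:modular}. Let $B_k$ be the $k$-th infinitesimal neighborhood of $0$ in $B$, and let $\XX_k$ be the restriction of $\XX$ to $B_k$. Consider a polydisc $V\subset Y$ and a deformation of $\EE|_{X\times V}$ to $\XX_k\times V$. By \cite[Theorem 3.1.1]{Lie}, together with (M1) and (M2), the obstruction to extending it to the next order lies in $\Ext^2(\EE,\EE)=H^0(V,\OO)$. The extensions form a torsor under $\Ext^1(\EE,\EE)=H^0(V,T_V)$.

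Over $U$, the deformation is locally pulled back from $\MM$, which is smooth over $B$. So the obstruction vanishes on a dense set, and hence on $V$. Thus deformations exist to all orders. By (M2), any two of them differ by a unique automorphism of $V\times B_k$ that restricts to the identity on $V$. The spaces $V\times B_k$ therefore glue to a formal deformation $\widehat\YY$ of $Y$, to which $\EE$ extends locally.

Let $\widehat\MM$ be the completion of $\MM$ along $M$. The condition $\Ext^2(E_m,\EE_y)\neq0$ defines a closed formal subspace of $\widehat\YY\times_B\widehat\MM$, through the usual ideal of minors of the Ext complex. Over $U$, this subspace is the graph of an open embedding into $\widehat\MM$. After dividing by torsion over $B$, it is flat. We obtain a formal section, over $B$, of the relative Douady space of the product of the Kuranishi family of $Y$ with $\MM$.

By Artin's theorem \cite{Art}, there is a holomorphic section with the same value at $0$. It gives a deformation $\YY\to B$ of $Y$ and a flat subspace of $\YY\times_B\MM$, whose central fiber is the graph of $f$ over $U$. One component of this subspace is the graph of a meromorphic map $g\colon\YY\dashrightarrow\MM$, which is a local isomorphism along $U$.

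For very general $t$, the manifold $M_t$ has no rational curves, so $g_t$ is holomorphic. It is \'etale because both canonical bundles are trivial, and it is an isomorphism because $M_t$ is simply connected. So $g$ is an isomorphism over $B\setminus0$, and Proposition \ref{prop:spread} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:criterion}, modularity is equivalent to property (K). So the theorem follows from Proposition \ref{prop:scheme} and Corollary \ref{cor:flop}.
\end{proof}

\begin{Ex}\label{ex:partial}
For every $k$, \cite[Example 14.4 and Remark 14.5]{BM} provide a wall whose flop $M_+\to\overline M\leftarrow M_-$ has an exceptional locus with $k$ connected components. Their images in $\overline M$ are disjoint. Over each image, we can choose $M_+$ or $M_-$ independently, and glue. This gives $2^k$ smooth complete $K$-trivial varieties over $\overline M$.

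The curves contracted on $M_+$ are all numerically proportional, and a line bundle that is positive on them is negative on the curves contracted on $M_-$. So only the two extreme choices are projective, and only these are covered by \cite[Theorem 1.2]{BM}. Theorem \ref{thm:main} applies to all $2^k$ of them, and to every manifold obtained from them by further flops.
\end{Ex}

\end{document}
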